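\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Skein relations, writhe, and stick number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform polygonal links by changing the lengths of their edges while keeping the directions. The codimension one events in such a deformation are governed by the HOMFLYPT and Kauffman skein relations. This gives an inequality between the degrees of these polynomials and the number of edges.

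As a first application we answer a question of Hass and Lagarias: the largest writhe of a diagram of an unknotted polygon with $n$ edges is exactly $n-3$. As a second, we show that every nontrivial knot $K$ has stick number at least $\frac23\spn\gamma_K+4$, where $\gamma_K$ is the lowest coefficient of its HOMFLYPT polynomial. Together with known upper bounds, this determines the stick numbers of sixteen further knots with at most ten crossings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The skein relations
\begin{equation}\label{eq:skein}
H(D_+)-H(D_-)=z\,H(D_0),\qquad Y(D_+)-Y(D_-)=z\,\bigl(Y(D_0)-Y(D_\infty)\bigr)
\end{equation}
of the HOMFLYPT and Kauffman polynomials \cite{HOMFLY,PT,Kauffman} limit how economically a link can be presented. The degrees of these polynomials in the framing variable bound the braid index \cite{Morton,FW}, the Thurston--Bennequin number \cite{Rudolph}, and the arc index \cite{MB}. In this article we prove a bound of the same kind for the number of straight edges of a polygon in $\R^3$. We use it to find the maximal writhe of an unknotted polygon and to compute stick numbers.

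\subsection{Skein relations from deformations of polygons}\label{ssec:sketch}
Let $L$ be a polygonal link with $n$ edges, framed by the vertical direction. Under a general motion of the vertices, the framing jumps whenever two adjacent edges fold over each other in the projection. This never happens if the edges keep their directions and change only their lengths. There is room for such a motion as soon as some component has five edges, and we may continue it until one edge has shrunk to a point. Two kinds of event occur.

First, one edge may pass through another. By \eqref{eq:skein}, the polynomial then jumps by $z$ times a combination of smoothings. A smoothing cuts two edges in half, so it is a polygon with $n+2$ edges. Thus a factor of $z$ should be worth two edges.

Second, at the end an edge disappears. The diagram loses at most one curl, so the polynomial changes by at most one power of the framing variable $a$. Thus a factor of $a$ should be worth one edge.

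This suggests that every monomial $a^kz^j$ of $H$ or $Y$ satisfies $|k|\le n+2j$, however many crossings the diagram has. The edge directions also carry a count that is conserved during the motion, and keeping track of it sharpens the estimate.

\subsection{A Bennequin type inequality}
Write $\bar v$ for the projection of $v\in\R^3$ to the horizontal plane, and put $[u,v]=\det(\bar u,\bar v)$. If $e,f,g$ are the vectors of three consecutive edges, we call the middle edge \emph{negative} if
\[
\det(e,f,g)\,[e,f]\,[f,g]<0 .
\]
Let $\nu(L)$ be the number of negative edges. We normalize $H$ and $Y$ to be $1$ on the empty diagram. Generic polygons are specified in Definition \ref{def:generic}. Any embedded polygon with at least four edges on each component becomes generic after a small perturbation.

\begin{theorem}\label{thm:main}
Let $L$ be a generic polygonal link with $n$ edges, $\nu$ of which are negative, and let $D$ be its diagram. If the monomial $a^kz^j$ occurs in $H(D)$ or in $Y(D)$, then
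\begin{equation}\label{eq:main}
-\frac{n+\nu}{2}-2j\ \le\ k\ \le\ n-\frac{\nu}{2}+2j .
\end{equation}
In particular $|k|\le n+2j$, and any two such monomials $a^kz^j$, $a^{k'}z^{j'}$ satisfy
\begin{equation}\label{eq:twosided}
k-k'\ \le\ \tfrac32\,n+2(j+j').
\end{equation}
\end{theorem}

The factor $\frac32$ is optimal, see Remark \ref{rem:sharp}.

\begin{remark}
The closest earlier results are the inequalities of Morton \cite{Morton}, Franks and Williams \cite{FW}, and Rudolph \cite{Rudolph}, in which Seifert circles or cusps play the role of edges. Proving such inequalities by skein induction is a standard method; Ng \cite{Ng-skein} gives a general template. What is new here is the deformation and the quantity $n-\nu/2$ on which the induction runs. Banchoff \cite{Banchoff} used the twisting of osculating planes along edges, which $\nu$ records, to define self-linking numbers of polygons. A recursion of the shape described in Section \ref{ssec:sketch}, for complex polygons in twistor space, appears in the work of Bullimore and Skinner on scattering amplitudes \cite{BS}.
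\end{remark}

\subsection{The question of Hass and Lagarias}
A diagram of a polygon with $n$ edges can have writhe of order $n^2$. Hass and Lagarias used such polygons to bound from below the number of triangles in a spanning surface \cite{HL}. Their examples are torus knots, and they asked how large the writhe can be when the polygon is unknotted. They noted that linear growth is easy to arrange and left open whether quadratic growth is possible.

For a knot $K$, let $\gamma_K(a)$ be the value at $z=0$ of its HOMFLYPT polynomial, normalized now to be an invariant of unframed knots and to equal $1$ on the unknot.

\begin{theorem}\label{thm:writhe}
Let $w$ be the writhe of a regular projection of an unknotted polygon with $n$ edges. Then
\[
|w|\le n-3,
\]
and for every $n\ge3$ this bound is attained. More generally, if the polygon has knot type $K$, then $|w+k|\le n-3$ for every monomial $a^k$ of $\gamma_K$.
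\end{theorem}

\subsection{Stick numbers}
The \emph{stick number} $s(K)$ is the least number of edges in a polygon of knot type $K$. Upper bounds come from explicit polygons, and computer searches have supplied them for all prime knots with at most thirteen crossings \cite{ES,CRSS}. Lower bounds are scarcer. The general ones in the literature are a bound of order $\sqrt{c(K)}$ in the crossing number \cite{Negami,Calvo}, twice the superbridge index \cite{Jin}, and Calvo's list of the knots with at most eight sticks \cite{Calvo8}. The tables in \cite{ES,CRSS} give the exact value for $35$ of the $249$ prime knots with at most ten crossings. Only one of these values, that of the torus knot $10_{124}$, exceeds nine.

Write $\spn\gamma_K$ for the difference between the highest and lowest exponents of $a$ in $\gamma_K$.

\begin{theorem}\label{thm:stick}
Every nontrivial knot $K$ satisfies
\[
s(K)\ \ge\ \tfrac23\spn\gamma_K+4 .
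\]
\end{theorem}

For $3_1$, $4_1$ and $6_1$ the spans are $2$, $4$ and $6$, and the theorem returns the true values $6$, $7$ and $8$. It also gives new ones.

\begin{corollary}\label{cor:table}
The knots
\[
8_1,\ 8_3,\ 8_{12},\ 9_2,\ 9_8,\ 9_{12},\ 9_{15},\ 9_{25},\ 10_{16},\ 10_{137},\ 10_{138}
\]
have stick number $10$. The knots $10_1$, $10_3$, $10_{13}$, $10_{35}$, $10_{58}$ have stick number $11$.
\end{corollary}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and the other statements in Section \ref{sec:applications}. There we also obtain lower bounds linear in the crossing number for two-bridge knots with even Conway notation and for highly twisted alternating knots.

\section{Framings and signs of edges}

In this section we fix conventions and record the properties of $\nu$ that we need.

\subsection{Skein polynomials}
A crossing is positive if the directions of the upper and lower strands, in this order, form a positive basis of the plane. The writhe $w(D)$ is the sum of the signs of all crossings of $D$.

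The polynomials $H(D),Y(D)\in\Z[a^{\pm1},z^{\pm1}]$ are invariant under the second and third Reidemeister moves, and a curl of sign $\pm1$ multiplies them by $a^{\pm1}$. They are multiplicative under disjoint union of diagrams. On a circle they take the values
\[
\delta=\frac{a-a^{-1}}{z}\qquad\text{and}\qquad\delta+1,
\]
respectively. They satisfy \eqref{eq:skein}, where $D_0$ is the oriented smoothing and $D_\infty$ is the other smoothing. The polynomial $Y$ is the Dubrovnik form of the Kauffman polynomial and does not depend on orientations. Most of our arguments apply equally to $H$ and $Y$, and we write $\langle D\rangle$ for either.

We use three standard consequences of these rules.
\begin{itemize}
\item The product $a^{-w(D)}\langle D\rangle$ is an invariant of the oriented link.
\item Switching all crossings of $D$ replaces $(a,z)$ by $(a^{-1},-z)$ in $\langle D\rangle$.
\item If $D$ has $\mu$ components, every exponent of $z$ in $\langle D\rangle$ is at least $-\mu$.
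\end{itemize}
For a diagram $D$ of a knot $K$, the coefficient of $z^{-1}$ in $H(D)$ is
\begin{equation}\label{eq:gamma}
a^{w(D)}\,(a-a^{-1})\,\gamma_K(a).
\end{equation}
Here $\gamma_K$ is a Laurent polynomial in $a^2$ with $\gamma_K(1)=1$, see \cite{LM}. In particular it is not zero.

\subsection{Polygons and their framings}
Until the end of Section \ref{sec:proof}, a \emph{polygon} is a finite collection of oriented closed polygonal paths in $\R^3$, called components, each with at least four edges. It may intersect itself. Once the number of vertices on each component is fixed, the polygons with $n$ edges in total form a copy of $\R^{3n}$. We use the same letter for an edge and for its vector.

A list of vectors is \emph{in general position} if any three of them are linearly independent and any two have linearly independent projections. Let $\U\subset\R^{3n}$ be the set of polygons whose edge vectors are in general position. Since every component has at least four edges, any three edge vectors can be prescribed freely. Hence $\U$ is the complement of a proper algebraic subset. We call its connected components \emph{chambers}. Polygons in a chamber need not be embedded, so one chamber may contain many link types.

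\begin{definition}\label{def:generic}
A polygon has \emph{regular projection} if no vertex projects into the projection of an edge not incident to it, and no three projected edges have a common point. A polygon is \emph{generic} if it lies in $\U$, is embedded, and has regular projection.
\end{definition}

Generic polygons form an open dense set, and each has a diagram. More generally, let $L\in\U$ be embedded. Then $L$ is disjoint from its small vertical translates, because adjacent edges have independent projections and non-adjacent edges are disjoint. Let $w(L)$ be the total linking number of $L$ with such a translate. Define $\langle L\rangle$ to be $a^{w(L)}$ times the link invariant $a^{-w(D)}\langle D\rangle$, where $D$ is any diagram of the same oriented link. If $L$ is generic, these are the writhe and the polynomial of its own diagram.

\begin{lemma}\label{lem:locconst}
The function $L\mapsto\langle L\rangle$ is locally constant on the set of embedded polygons in $\U$.
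\end{lemma}

\begin{proof}
The link type is locally constant. Near a given embedded polygon the distances between non-adjacent edges are bounded below. One vertical translation therefore computes $w$ on a whole neighborhood, so $w$ is locally constant as well.
\end{proof}

\subsection{Signs of edges}
For $e,f,g$ in general position, put
\[
\eps(e,f,g)=\begin{cases}1&\text{if }\det(e,f,g)\,[e,f]\,[f,g]<0,\\0&\text{otherwise.}\end{cases}
\]
Then $\nu(L)$ is the sum of $\eps$ over all triples of consecutive edges. It is defined and locally constant wherever these triples are in general position. In particular it is constant on each chamber.

\begin{lemma}\label{lem:eps}
For vectors in general position the following hold.
\begin{enumerate}
\item The number $\eps(e,f,g)$ is unchanged if $e$ or $g$ is multiplied by a nonzero number, or $f$ by a positive number. Also $\eps(-g,-f,-e)=\eps(e,f,g)$, so $\nu$ does not depend on orientations.
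\item Reflection in the horizontal plane replaces $\eps$ by $1-\eps$.
\item $\eps(p,f,q)\le\eps(p,f,r)+\eps(r,f,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are immediate from the definition. For the third, let $f^\perp$ be the horizontal vector obtained by rotating $\bar f$ through $+\pi/2$, and let $Z=(0,0,1)$. Write $v=v_0f+v_1f^\perp+v_2Z$. Then $[f,v]=v_1|\bar f|^2$, and when this is nonzero we put $m(v)=v_2/v_1$. Since $\det(f,f^\perp,Z)=|\bar f|^2$, we get
\[
\det(p,f,q)=-|\bar f|^2\,p_1q_1\bigl(m(q)-m(p)\bigr)=\frac{[p,f]\,[f,q]}{|\bar f|^2}\,\bigl(m(q)-m(p)\bigr).
\]
So $\eps(p,f,q)=1$ exactly when $m(q)<m(p)$. In that case $m(r)<m(p)$ or $m(q)<m(r)$.
\end{proof}

\section{Local models for crossings and short edges}

We now compute how $\nu$ and $\langle\,\cdot\,\rangle$ behave at the two events of Section \ref{ssec:sketch}. We also treat quadrilaterals, where the deformation stops.

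\subsection{Crossings}
Call $L_\times\in\U$ \emph{nodal} if it has regular projection and exactly one pair of non-adjacent edges meets. The intersection point is then interior to both edges, and the projection is a link diagram with one undecided crossing.

\begin{lemma}\label{lem:smoothing}
Let $L_\times$ be nodal with $n$ edges. Each of the two smoothings of its undecided crossing is, up to planar isotopy, the diagram of a generic polygon $M$ with $n+2$ edges and $\nu(M)\ge\nu(L_\times)$.
\end{lemma}

\begin{proof}
Let the edges $e$ and $f$ meet at $y$. Cut both at $y$, and join each half of $e$ to a half of $f$ as the smoothing prescribes. For the unoriented smoothing, orient the result arbitrarily. This gives a collection $M_0$ of closed paths with $n+2$ edges and two vertices at $y$.

Adjacent edges of $M_0$ lie on different edges of $L_\times$. A component with two or three edges would thus give a linear relation among at most three distinct edge vectors of $L_\times$. So every component has at least four edges.

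Let $p,q$ be the edges before and after $e$ in $L_\times$. Neither is $f$, since $e$ and $f$ are not adjacent. By Lemma \ref{lem:eps}(1), the two halves of $e$ contribute $\eps(p,e,f)+\eps(f,e,q)$ to $\nu(M_0)$. By Lemma \ref{lem:eps}(3) this is at least $\eps(p,e,q)$, the contribution of $e$ to $\nu(L_\times)$. The same holds for $f$, and every uncut edge keeps its contribution. Hence $\nu(M_0)\ge\nu(L_\times)$. All triples of consecutive edges of $M_0$ are in general position, so small perturbations do not change $\nu(M_0)$.

In the projection, the two corners at $y$ bound opposite sectors. Move each of the two vertices slightly into its own sector. This separates the corners and produces the smoothed diagram. A further small perturbation makes the polygon generic.
\end{proof}

\subsection{Short edges}

\begin{lemma}\label{lem:curl}
Let $e,f,g$ be consecutive edges in general position. If the projections of $e$ and $g$ cross, then $[e,f]$, $[f,g]$, $[g,e]$ have the same sign, and the crossing has the sign of $\det(e,f,g)$. Conversely, if these three brackets have the same sign and $f$ is short enough, then the projections of $e$ and $g$ cross, at distance $O(|f|)$ from the projection of $f$.
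\end{lemma}

\begin{proof}
A crossing is a solution of $s\bar e+\bar f+t\bar g=0$ with $s,t\in(0,1)$. Up to scale, the only relation among the three projections is
\[
[f,g]\,\bar e+[g,e]\,\bar f+[e,f]\,\bar g=0 .
\]
This proves everything except the statement on the sign. At a crossing we have $se+f+tg=hZ$, where $h$ is the height of $g$ above $e$. Hence $t\det(e,f,g)=h\,[e,f]$. The sign of the crossing is that of $h\,[g,e]$, which is the sign of $\det(e,f,g)$.
\end{proof}

Let $M$ be a polygon, $v$ one of its vertices, and $f$ a vector such that $f$ and the edges of $M$ are in general position. For $\eta>0$, let $M(\eta)$ be the polygon obtained by inserting the new vertex $v+\eta f$ directly after $v$.

\begin{lemma}\label{lem:short}
Suppose $M$ is generic. For small $\eta>0$ the polygon $M(\eta)$ is generic and has the link type of $M$. The number $\kappa=w(M(\eta))-w(M)$ satisfies
\[
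\langle M(\eta)\rangle=a^{\kappa}\langle M\rangle,\qquad \kappa+\tfrac12\bigl(\nu(M(\eta))-\nu(M)\bigr)\le1 .
\]
For a suitable choice of $f$ we have $\kappa=1$.
\end{lemma}

\begin{proof}
Let $p,e,g,q$ be consecutive edges of $M$ with $v$ between $e$ and $g$. In $M(\eta)$ they become $p,\ e,\ \eta f,\ g-\eta f,\ q$. For small $\eta$ the edges of $M(\eta)$ are in general position, and all signs may be computed with $f$ and $g$ in place of $\eta f$ and $g-\eta f$.

Outside a small disk about $\bar v$ the diagram changes by a planar isotopy. Inside the disk, Lemma \ref{lem:curl} shows that either no crossing appears or one curl does. This gives the assertions on genericity, link type and $\langle M(\eta)\rangle$.

By Lemma \ref{lem:eps}(3),
\[
\eps(p,e,f)\le\eps(p,e,g)+\eps(g,e,f),\qquad \eps(f,g,q)\le\eps(f,g,e)+\eps(e,g,q).
\]
The new edge contributes $\eps(e,f,g)$, and the remaining edges keep their contributions. Thus
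\[
\nu(M(\eta))-\nu(M)\ \le\ \tau:=\eps(g,e,f)+\eps(e,f,g)+\eps(f,g,e).
\]
With $\Delta=\det(e,f,g)$, the number $\tau$ counts the negative terms among
\[
\Delta\,[g,e]\,[e,f],\qquad\Delta\,[e,f]\,[f,g],\qquad\Delta\,[f,g]\,[g,e].
\]
If the three brackets do not all have the same sign, then $\kappa=0$. The three terms then do not all have the same sign either, so $\tau\le2$. If the brackets have the same sign, then $(\kappa,\tau)=(1,0)$ for $\Delta>0$, and $(\kappa,\tau)=(-1,3)$ for $\Delta<0$. In every case $\kappa+\tau/2\le1$.

To get $\kappa=1$, take $f$ in general position with $\bar f$ close to $-\bar e-\bar g$, and with its height chosen so that $\Delta>0$.
\end{proof}

\subsection{Quadrilaterals}

\begin{lemma}\label{lem:quad}
A generic quadrilateral $Q$ is unknotted and satisfies $w(Q)+\frac12\nu(Q)=1$.
\end{lemma}

\begin{proof}
The diagram has at most one crossing, so $Q$ is unknotted. Number the edges modulo $4$, and put $\Delta_i=\det(e_{i-1},e_i,e_{i+1})$ and $A_i=[e_i,e_{i+1}]$. The edge $e_i$ is negative when $\Delta_iA_{i-1}A_i<0$. Since $\sum e_i=0$, we have $\Delta_{i+1}=-\Delta_i$.

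Suppose there is no crossing. A simple plane quadrilateral has at most one reflex vertex, so at least three of the $A_i$ have the same sign. Hence $A_{i-1}A_i$ is negative for no $i$ or for exactly two consecutive $i$. As the $\Delta_i$ alternate, exactly two edges are negative in either case. So $(w,\nu)=(0,2)$.

Otherwise we may assume that the projections of $e_1$ and $e_3$ cross. Apply Lemma \ref{lem:curl} to $e_1,e_2,e_3$ and to $e_3,e_4,e_1$. It shows that $A_1,A_2$ have the sign of $[e_3,e_1]$, that $A_3,A_4$ have the opposite sign, and that $w(Q)$ is the sign of $\Delta_2$. All four products $\Delta_iA_{i-1}A_i$ therefore have the sign of $\Delta_2$. So $(w,\nu)$ is $(1,0)$ or $(-1,4)$.
\end{proof}

\section{Wall crossing inside a chamber}

We show that the polynomial changes only by smoothings as a polygon moves in its chamber, and that an edge can be shrunk without leaving the chamber.

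\begin{proposition}\label{prop:wall}
Let $L$ and $L'$ be generic polygons with $n$ edges in the same chamber. Then
\[
\langle L\rangle-\langle L'\rangle=z\sum_i\pm\langle M_i\rangle,
\]
where the sum is finite and each $M_i$ is a generic polygon with $n+2$ edges and $\nu(M_i)\ge\nu(L)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:genpos} in the appendix, there is a path from $L$ to $L'$ in the chamber that consists of embedded polygons except at finitely many moments. At each of these the polygon is nodal and the undecided crossing switches. Between these moments $\langle\,\cdot\,\rangle$ is constant by Lemma \ref{lem:locconst}. At each of them it jumps as prescribed by \eqref{eq:skein}. Lemma \ref{lem:smoothing} realizes the smoothings by polygons $M_i$ of the required kind, since $\nu$ is constant on the chamber.
\end{proof}

\begin{proposition}\label{prop:collapse}
Suppose $L\in\U$ has $n$ edges and some component has at least five. Then there are a generic polygon $M$ with $n-1$ edges, a vertex $v$ and a vector $f$ as in Lemma \ref{lem:short}, such that $M(\eta)$ lies in the chamber of $L$ for all small $\eta>0$.
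\end{proposition}

\begin{proof}
Choose four edges of that component. Up to scale they satisfy a unique linear relation. A fifth edge can absorb any small change in these four vectors. So after a small move within the chamber, we may assume that the coefficients of the relation are distinct. Divide by a coefficient of largest absolute value, and call the corresponding edge $f$. The relation becomes
\[
f+c_1e_1+c_2e_2+c_3e_3=0,\qquad c_i<1 .
\]
For $\eta\in[0,1]$, replace $f$ by $\eta f$ and $e_i$ by $\bigl(1-(1-\eta)c_i\bigr)e_i$. Keep the other edge vectors, the initial vertex $v$ of $f$, and the other components. The component still closes up. The resulting polygon $L_\eta$ has the edge directions of $L=L_1$ for $\eta>0$, so it lies in the chamber of $L$. At $\eta=0$ we discard the collapsed edge and obtain a polygon $M_0$ with $n-1$ edges. These edges together with $f$ are in general position.

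General position is an open condition. So there are a ball $B$ about $M_0$ and a number $\eta_0>0$ such that, for every $M\in B$, the vector $f$ and the edges of $M$ are in general position and $M(\eta)\in\U$ for $0<\eta<\eta_0$. These polygons $M(\eta)$ form a connected set. This set contains $L_\eta$ for small $\eta$, because deleting the vertex $v+\eta f$ from $L_\eta$ gives a polygon close to $M_0$. Hence the whole set lies in the chamber of $L$. Take any generic $M\in B$.
\end{proof}

\section{Proof of the inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\langle L\rangle_j\in\Z[a^{\pm1}]$ be the coefficient of $z^j$ in $\langle L\rangle$. Write $\deg$ for the highest exponent of $a$, with $\deg0=-\infty$. We prove that
\begin{equation}\label{eq:claim}
\deg\langle L\rangle_j\ \le\ n-\tfrac12\nu(L)+2j
\end{equation}
for all generic polygons $L$ with $n$ edges and all $j\in\Z$, by induction on $n+3j$.

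If $n+3j<0$, then $j<-n/4$. Since $L$ has at most $n/4$ components, $\langle L\rangle_j=0$ and there is nothing to prove.

For the inductive step, we first show that $L$ may be replaced by any generic $L'$ in its chamber. Proposition \ref{prop:wall} gives
\[
\langle L\rangle_j-\langle L'\rangle_j=\sum_i\pm\langle M_i\rangle_{j-1}.
\]
As $(n+2)+3(j-1)=n+3j-1$, the inductive hypothesis applies to each term, and
\[
\deg\langle M_i\rangle_{j-1}\ \le\ (n+2)-\tfrac12\nu(M_i)+2(j-1)\ \le\ n-\tfrac12\nu(L)+2j .
\]
Since $\nu(L')=\nu(L)$, it suffices to prove \eqref{eq:claim} for $L'$. There are two cases.

Suppose some component has at least five edges. Take $L'=M(\eta)$ from Proposition \ref{prop:collapse}, with $\eta$ small. The polygon $M$ has $n-1$ edges, so the inductive hypothesis applies to $\langle M\rangle_j$. With Lemma \ref{lem:short} we get
\[
\deg\langle L'\rangle_j=\kappa+\deg\langle M\rangle_j\ \le\ \kappa+(n-1)-\tfrac12\nu(M)+2j\ \le\ n-\tfrac12\nu(L')+2j .
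\]

Suppose instead that all components are quadrilaterals $Q_1,\dots,Q_\mu$. Translate them until their projections are disjoint. This is a path in the chamber, and it ends at a generic polygon $L'$ with $\langle L'\rangle=\prod\langle Q_i\rangle$. Give the monomial $a^kz^l$ the weight $k-2l$. Each $\langle Q_i\rangle$ is $a^{w(Q_i)}\delta$ or $a^{w(Q_i)}(\delta+1)$. By Lemma \ref{lem:quad} its monomials have weight at most
\[
w(Q_i)+3=4-\tfrac12\nu(Q_i).
\]
So the monomials of $\langle L'\rangle$ have weight at most $n-\frac12\nu(L')$. This proves \eqref{eq:claim}, which is the upper bound in \eqref{eq:main}.

For the lower bound, reflect $L$ in the horizontal plane. This replaces $k$ by $-k$, and by Lemma \ref{lem:eps}(2) it replaces $\nu$ by $n-\nu$. Thus $-k\le\frac12(n+\nu)+2j$. Since $0\le\nu\le n$, we have $|k|\le n+2j$. Subtracting the lower bound for $k'$ from the upper bound for $k$ gives \eqref{eq:twosided}.
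\end{proof}

\section{Writhe and stick number}\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:writhe}}
A triangle is unknotted and its diagram has no crossings, so let $n\ge4$. Choose coordinates in which the projection is vertical. A small perturbation makes the polygon generic without changing its diagram. Let $k_-$ and $k_+$ be the lowest and highest exponents of $\gamma_K$. By \eqref{eq:gamma}, the monomials
\begin{equation}\label{eq:extreme}
a^{w+k_++1}z^{-1}\qquad\text{and}\qquad a^{w+k_--1}z^{-1}
\end{equation}
occur in $H(D)$. Theorem \ref{thm:main} gives $w+k_++1\le n-2$ and $w+k_--1\ge-(n-2)$. Hence $|w+k|\le n-3$ whenever $k_-\le k\le k_+$. For the unknot, $\gamma_K=1$ and $|w|\le n-3$.

For sharpness, start with a generic quadrilateral whose diagram has one positive crossing. Apply Lemma \ref{lem:short} with $\kappa=1$ a total of $n-4$ times. The result is an unknotted polygon with $n$ edges and writhe $n-3$.\qed

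\begin{remark}
The writhe $\mathrm{Wr}$ defined by the Gauss integral is the average of $w$ over all directions of projection \cite{Fuller}. So unknotted polygons with $n$ edges also satisfy $|\mathrm{Wr}|\le n-3$. This too is optimal. If the heights of a generic polygon are multiplied by a factor tending to zero, then the writhe in each non-horizontal direction tends to the writhe in the vertical direction, and so does $\mathrm{Wr}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:stick}}
Take a generic polygon of type $K$ with $n=s(K)$ edges. Applying \eqref{eq:twosided} to the two monomials \eqref{eq:extreme} gives
\[
\spn\gamma_K+2\ \le\ \tfrac32\,n-4,
\]
which is the assertion.\qed

\subsection{Two-bridge knots and small knots}
Put $x=a^{-2}$. Let $K_+$ and $K_-$ be knots that differ at one crossing, and let the oriented smoothing have components $K_1,K_2$ with linking number $\lambda$. The formula of Lickorish and Millett for the lowest coefficient of a link polynomial \cite{LM} turns \eqref{eq:skein} into
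\begin{equation}\label{eq:LM}
\gamma_{K_+}=x\,\gamma_{K_-}+(1-x)\,x^{\lambda}\,\gamma_{K_1}\gamma_{K_2}.
\end{equation}

Let $K(b_1,\dots,b_m)$ be the boundary of a linear plumbing of $m$ unknotted annuli, where the boundary of the $i$th annulus has linking number $b_i$. This is the two-bridge knot or link with fraction $2b_1-1/(2b_2-1/(\cdots))$. For odd $m$ it has two unknotted components with linking number $b_1+b_3+\dots+b_m$. For $m=2g$ it is a knot. A crossing change in the last annulus changes $b_{2g}$ by one, and the smoothing is $K(b_1,\dots,b_{2g-1})$. For $b_{2g}=0$ the knot is $K(b_1,\dots,b_{2g-2})$. So \eqref{eq:LM} gives
\begin{equation}\label{eq:rec}
\gamma_{K(b_1,\dots,b_{2g})}=x^{b_{2g}}\,\gamma_{K(b_1,\dots,b_{2g-2})}+(1-x^{b_{2g}})\,x^{b_1+b_3+\dots+b_{2g-1}},
\end{equation}
where the empty list stands for the unknot.

\begin{proof}[Proof of Corollary \ref{cor:table}]
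Table \ref{tab:knots} lists $\gamma_K$ for one of the two mirror images of each knot. The entries for the twelve two-bridge knots follow from \eqref{eq:rec}, and all sixteen can be read off from the tabulated HOMFLYPT polynomials \cite{KnotInfo}. In the variable $a$, the span is $8$ in the first group and $10$ in the second. Theorem \ref{thm:stick} gives $s(K)\ge28/3$ and $s(K)\ge32/3$, hence $s(K)\ge10$ and $s(K)\ge11$.

The matching upper bounds are given by explicit polygons found by computer. Every prime knot with at most nine crossings has a representative with at most $10$ edges, and every prime knot with ten crossings has one with at most $11$ \cite[Table 1 and Appendix A]{CRSS}. The knots $10_{16}$, $10_{137}$ and $10_{138}$ have representatives with $10$ edges \cite[Theorem 2]{ES}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllc}
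\hline
$K$ & $(b_1,\dots,b_{2g})$ & $\gamma_K$, with $x=a^{-2}$ & $s(K)$\\
\hline
$8_1$ & $(3,-1)$ & $x^{-1}-x^2+x^3$ & $10$\\
$8_3$ & $(2,-2)$ & $x^{-2}-1+x^2$ & $10$\\
$8_{12}$ & $(1,-1,1,-1)$ & $x^{-2}-x^{-1}+1-x+x^2$ & $10$\\
$9_2$ & $(4,1)$ & $x+x^4-x^5$ & $10$\\
$9_8$ & $(1,-2,1,1)$ & $x^{-1}-1+2x^2-x^3$ & $10$\\
$9_{12}$ & $(2,-1,1,1)$ & $1-x^2+2x^3-x^4$ & $10$\\
$9_{15}$ & $(1,-1,2,1)$ & $1-x+x^2+x^3-x^4$ & $10$\\
$9_{25}$ & & $1+x-3x^2+3x^3-x^4$ & $10$\\
$10_{16}$ & $(2,-1,-1,-2)$ & $x^{-3}-2x^{-1}+1+x$ & $10$\\
$10_{137}$ & & $x^{-1}-1+2x-2x^2+x^3$ & $10$\\
$10_{138}$ & & $2x^{-1}-3+3x-2x^2+x^3$ & $10$\\
\hline
$10_1$ & $(4,-1)$ & $x^{-1}-x^3+x^4$ & $11$\\
$10_3$ & $(3,-2)$ & $x^{-2}-x+x^3$ & $11$\\
$10_{13}$ & $(2,-1,1,-1)$ & $x^{-2}-1+x-x^2+x^3$ & $11$\\
$10_{35}$ & $(1,-2,1,-1)$ & $x^{-3}-x^{-2}+1-x+x^2$ & $11$\\
$10_{58}$ & & $x^{-2}-2+3x-2x^2+x^3$ & $11$\\
\hline
\end{tabular}
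\medskip
\caption{The knots of Corollary \ref{cor:table}.}\label{tab:knots}
\end{table}

\begin{corollary}
Let $K$ be the two-bridge knot with Conway notation $2m_1\,2m_2\cdots2m_{2g}$, where $g\ge1$ and all $m_i\ge1$. Then $s(K)\ge\frac23c(K)+4$.
\end{corollary}

\begin{proof}
Up to mirror image, $K=K(m_1,-m_2,\dots,m_{2g-1},-m_{2g})$, and $c(K)=2\sum m_i$. By \eqref{eq:rec} and induction on $g$, the highest exponent of $x$ in $\gamma_K$ is $m_1+m_3+\dots+m_{2g-1}$ and the lowest is $-(m_2+m_4+\dots+m_{2g})$. So $\spn\gamma_K=c(K)$, and Theorem \ref{thm:stick} applies.
\end{proof}

This includes the knots $2\,2\cdots2$, which have no long twist regions. For comparison, every two-bridge knot with at least six crossings has $s(K)\le c(K)+2$ \cite{HNO}.

\begin{example}
Doubling can increase the stick number quadratically. The positive torus knot $T=T(p,p+1)$ has stick number $2p+2$ \cite{Jin}. By \cite{Morton,FW}, all exponents of $x$ in $\gamma_T$ are at least $p(p-1)/2$. Let $W$ be the untwisted Whitehead double of $T$ with positive clasp. Applying \eqref{eq:LM} at the clasp gives $\gamma_W=x+(1-x)\gamma_T^2$. Hence $\spn\gamma_W\ge2p(p-1)$ and $s(W)\ge\frac43p(p-1)+4$.
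\end{example}

\subsection{Highly twisted alternating knots}
Our last application uses the Kauffman polynomial and its higher coefficients. We recall two results on Legendrian fronts. An \emph{ungraded ruling} of a front is a set of crossings, called switches, with two properties. Smoothing the switches horizontally decomposes the front into \emph{eyes}, which are simple closed curves with two cusps. At each switch two different eyes meet, and they are locally disjoint or nested.
\begin{itemize}
\item[(R)] If a front has $r$ right cusps and underlying diagram $D$, then the coefficient of $a^r$ in $Y(D)$ is $\sum_\rho z^{|\rho|-r}$. The sum is over ungraded rulings, and $|\rho|$ is the number of switches. This is Rutherford's theorem \cite{Rutherford} in our normalization.
\item[(N)] A connected reduced alternating diagram underlies a front in which the set of all crossings is a ruling. The eyes are the vertices of the Tait graph, taken for the checkerboard color singled out by the crossings, and the switches are its edges. This is Ng's construction \cite[Section 3]{Ng-Kh}.
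\end{itemize}

\begin{theorem}\label{thm:alt}
Let $D'$ be a reduced alternating knot diagram with $c'>0$ crossings. Replace each crossing by a row of an odd number of half twists, in either direction, so that the result $D$ is alternating. If $D$ has $c$ crossings and represents $K$, then
\[
s(K)\ \ge\ \tfrac23\,(c-2c')+4 .
\]
\end{theorem}

\begin{proof}
Let the Tait graph of $D'$ have $V$ vertices and $F$ faces, so that $V+F=c'+2$. The Tait graph of $D$ arises by replacing each edge with an odd number of edges, in series or in parallel. Let $S$ and $P$ be the numbers of edges added in these two ways. Then $c=c'+S+P$.

Make the series replacements first and apply (N). We get a front with $V+S$ right cusps and a ruling with $c'+S$ switches. Each parallel replacement adds, next to a switch, an even number of consecutive crossings between the same two strands. Leave these unswitched. The two strands belong to different eyes and return to their former positions, so we still have a ruling. By (R), the monomial $a^{V+S}z^{c'-V}$ occurs in $Y(D)$.

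The mirror image of $D$ has the dual Tait graph, in which series and parallel are exchanged. The same argument shows that $a^{-(F+P)}z^{c'-F}$ occurs in $Y(D)$. Passing to another diagram of $K$ multiplies $Y$ by a power of $a$. So \eqref{eq:twosided}, applied to a generic polygon with $s(K)$ edges, gives
\[
c+2\ \le\ \tfrac32\,s(K)+2(c'-2).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
For odd $q\ge3$, Johnson, Mills and Trapp constructed the torus knot $T(2,q)$ from $\lfloor\frac23(q+1)\rfloor+4$ sticks \cite{JMT}, see also \cite[Section 4]{CRSS}. Theorem \ref{thm:alt} applies to this knot with $c=q$ and $c'=3$. Hence the factor $\frac32$ in \eqref{eq:twosided} cannot be lowered.
\end{remark}

\begin{remark}
Theorem \ref{thm:alt} gives no information when $c\le2c'$, because the extreme monomials used in its proof then have large degree in $z$. We do not prove a lower bound linear in the crossing number for all alternating knots.
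\end{remark}

\appendix

\section{General position for paths of polygons}

\begin{lemma}\label{lem:genpos}
Any two generic polygons in the same chamber are joined by a smooth path in that chamber which consists of embedded polygons except at finitely many moments. At each exceptional moment the polygon is nodal, and the difference in height of the two edges at the undecided crossing has a simple zero.
\end{lemma}

\begin{proof}
For non-adjacent edges $e,f$, let $W_{ef}\subset\U$ be the set where their interiors meet. Near a point of $W_{ef}$ the projections of $e$ and $f$ cross transversely, and $W_{ef}$ is the zero set of the height difference $h_{ef}$ at this crossing. The function $h_{ef}$ depends only on the four endpoints, and its derivative in the height of each of them is nonzero. So $W_{ef}$ is a smooth semialgebraic hypersurface, and the map that records the projected vertices restricts to a submersion on it.

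The following subsets of $\U$ are semialgebraic of codimension at least two.
\begin{enumerate}
\item The polygons with a vertex on an edge not incident to it.
\item The polygons in $W_{ef}$ whose projection is not regular. This follows from the submersion property.
\item The intersections $W_{ef}\cap W_{e'f'}$ for distinct pairs of edges.
\end{enumerate}
To see the last assertion, suppose first that the two pairs have the same four endpoints. Then they form a quadrilateral component, which is planar if $e$ meets $f$. This does not occur in $\U$. Otherwise the height of some vertex affects $h_{e'f'}$ but not $h_{ef}$, so the two hypersurfaces are transverse.

Let $B$ be the closure in $\U$ of the union of these sets. It has codimension at least two and contains no embedded polygon. In $\U$, adjacent edges meet only at their common vertex. Therefore the non-embedded polygons in $\U\setminus B$ are all nodal, and they form a smooth hypersurface that is closed in $\U\setminus B$. A chamber is open and connected. So the two given polygons are joined in it by a smooth path that misses $B$ and is transverse to this hypersurface. This path has the stated properties.
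\end{proof}

\begin{thebibliography}{99}

\bibitem{Banchoff} T.~Banchoff, \emph{Self linking numbers of space polygons}, Indiana Univ. Math. J. \textbf{25} (1976), 1171--1188.

\bibitem{BS} M.~Bullimore and D.~Skinner, \emph{Holomorphic linking, loop equations and scattering amplitudes in twistor space}, arXiv:1101.1329.

\bibitem{Calvo} J.~A.~Calvo, \emph{Geometric knot spaces and polygonal isotopy}, J. Knot Theory Ramifications \textbf{10} (2001), 245--267.

\bibitem{Calvo8} J.~A.~Calvo, \emph{Characterizing polygons in $\R^3$}, in Physical Knots, Contemp. Math. \textbf{304}, Amer. Math. Soc., 2002, 37--53.

\bibitem{CRSS} J.~Cantarella, A.~Rechnitzer, H.~Schumacher and C.~Shonkwiler, \emph{New upper bounds for stick numbers}, arXiv:2508.18263.

\bibitem{ES} T.~D.~Eddy and C.~Shonkwiler, \emph{New stick number bounds from random sampling of confined polygons}, Exp. Math. \textbf{31} (2022); arXiv:1909.00917.

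\bibitem{FW} J.~Franks and R.~F.~Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.

\bibitem{HOMFLY} P.~Freyd, D.~Yetter, J.~Hoste, W.~B.~R.~Lickorish, K.~Millett and A.~Ocneanu, \emph{A new polynomial invariant of knots and links}, Bull. Amer. Math. Soc. \textbf{12} (1985), 239--246.

\bibitem{Fuller} F.~B.~Fuller, \emph{The writhing number of a space curve}, Proc. Nat. Acad. Sci. U.S.A. \textbf{68} (1971), 815--819.

\bibitem{HL} J.~Hass and J.~C.~Lagarias, \emph{Affine isoperimetric inequalities for piecewise linear surfaces}, arXiv:math/0202179.

\bibitem{HNO} Y.~Huh, S.~No and S.~Oh, \emph{Stick numbers of $2$-bridge knots and links}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4143--4152.

\bibitem{Jin} G.~T.~Jin, \emph{Polygon indices and superbridge indices of torus knots and links}, J. Knot Theory Ramifications \textbf{6} (1997), 281--289.

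\bibitem{JMT} M.~Johnson, S.~N.~Mills and R.~Trapp, \emph{Stick and Ramsey numbers of torus links}, J. Knot Theory Ramifications \textbf{22} (2013), 1350027.

\bibitem{Kauffman} L.~H.~Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem{LM} W.~B.~R.~Lickorish and K.~C.~Millett, \emph{A polynomial invariant of oriented links}, Topology \textbf{26} (1987), 107--141.

\bibitem{KnotInfo} C.~Livingston and A.~H.~Moore, \emph{KnotInfo: table of knot invariants}, \texttt{knotinfo.org}.

\bibitem{Morton} H.~R.~Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.

\bibitem{MB} H.~R.~Morton and E.~Beltrami, \emph{Arc index and the Kauffman polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 41--48.

\bibitem{Negami} S.~Negami, \emph{Ramsey theorems for knots, links and spatial graphs}, Trans. Amer. Math. Soc. \textbf{324} (1991), 527--541.

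\bibitem{Ng-Kh} L.~Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem{Ng-skein} L.~Ng, \emph{A skein approach to Bennequin type inequalities}, Int. Math. Res. Not. (2008); arXiv:0709.2141.

\bibitem{PT} J.~H.~Przytycki and P.~Traczyk, \emph{Invariants of links of Conway type}, Kobe J. Math. \textbf{4} (1987), 115--139.

\bibitem{Rudolph} L.~Rudolph, \emph{A congruence between link polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 319--327.

\bibitem{Rutherford} D.~Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

\end{thebibliography}

\end{document}
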